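\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,textwidth=158mm,textheight=237mm,centering]{geometry}
\usepackage[colorlinks=false,pdfborder={0 0 0}]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\pa}{\operatorname{par}}
\newcommand{\br}{\mathbf r}
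\newcommand{\bs}{\mathbf s}

\title[Optimal bounds for quotients of precompact groups]{Optimal Bounds for Quotients of Connected Reflexive Precompact Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Xie and Yang recently constructed a connected Baire Pontryagin-reflexive
precompact abelian group with no nontrivial separable quotient. Their
group has density $\omega_1$ and weight $\cc$. We obtain the optimal
quantitative form of this result in ZFC. First, there is a group with
these regularity properties, whose countable subgroups are $h$-embedded
and whose nontrivial quotients all have density $\kappa$ and weight
$\lambda$, if and only if
$\omega_1\leq\kappa\leq\cc\leq\lambda\leq2^\kappa$. Second, we construct
a precompact group in which every subgroup is either dense or closed and
$h$-embedded, and such that every nontrivial quotient of every finite
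power is connected, Baire and reflexive, has density $\cc$ and weight
$2^\cc$, and has all its subgroups of cardinality less than $\cc$ closed
and $h$-embedded. This also answers in ZFC a question of Peng, whose
answer was known under the assumption $2^{<\cc}=\cc$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

All topological groups below are abelian and Hausdorff. A quotient is
taken by a closed subgroup and is given the quotient topology. We write
$d(H)$ and $w(H)$ for the density and the weight of $H$. If
$\chi:H\to\T$ is a nonzero continuous character, then $H/\ker\chi$ has at
most $\cc$ elements, although its topology may be much finer than that of
$\chi(H)$. Hence
\begin{equation}\label{eq:trivial}
 d(H/\ker\chi)\leq\cc,\qquad w(H/\ker\chi)\leq2^\cc.
\end{equation}
Every nontrivial group that is precompact or Pontryagin reflexive has
such a character. We shall see that the estimates~\eqref{eq:trivial}
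cannot be improved, whichever nontrivial quotient is chosen, even for
groups that are simultaneously precompact, reflexive, connected and Baire.

The search for small quotients goes back to the separable quotient problem
for Banach spaces. Its analogues for topological groups were studied by
Leiderman, Morris and Tkachenko~\cite{LMT}. A subgroup $D\leq H$ is called
\emph{$h$-embedded} if each homomorphism $D\to\T$, continuous or not, is
the restriction of a continuous character of $H$. In
\cite[Theorem~3.5]{LMT} a zero-dimensional dense subgroup of $\T^\cc$ is
constructed in which the countable subgroups are $h$-embedded and closed,
while the remaining subgroups are dense. No power of this group has a
nontrivial separable quotient \cite[Theorem~3.13]{LMT}. Peng then asked
what should replace separability.

\begin{problem}[Universal bounds; {\cite[Question~1.3]{Peng}}]\label{prob:peng}
Find the least cardinals $\mathfrak m$ and $\mathfrak n$ such that every
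infinite precompact abelian group has an infinite quotient of density at
most $\mathfrak m$, and an infinite quotient of weight at most
$\mathfrak n$.
\end{problem}

Peng observed that $\mathfrak m\leq\cc$ and $\mathfrak n\leq2^\cc$, and
proved both equalities assuming $2^{<\cc}=\cc$. In ZFC he obtained
$\mathfrak m\geq\min\{\mu:2^\mu>\cc\}$ from a zero-dimensional example
\cite[Section~2]{Peng}. This lower bound may be $\omega_1$ even when
$\cc$ is large.

In another direction, Xie and Yang \cite[Theorem~3.12]{XY} showed that a
dense subgroup of $\T^\cc$ with the subgroup properties of the example
in~\cite{LMT} can be connected, Baire and Pontryagin reflexive. This
solved Problems~1.25 and~3.14 of~\cite{LMT}. Because its uncountable
subgroups are dense, all nontrivial quotients of their group have density
$\omega_1$, and their weights are at most $\cc$. Their theorem thus
suggests a quantitative question.

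\begin{problem}[Densities and weights of regular examples]\label{prob:range}
For which cardinals $\kappa,\lambda$ is there a nontrivial connected Baire
reflexive precompact group, with all countable subgroups $h$-embedded,
whose nontrivial quotients all have density $\kappa$ and weight $\lambda$?
\end{problem}

Xie and Yang also solved \cite[Problem~3.12]{LMT}: for the original
example, and for a zero-dimensional reflexive variant, countable subgroups
remain $h$-embedded in all quotients of finite powers
\cite[Section~5]{XY}. That proof needs distinct coordinate characters to
have almost independent images. It cannot apply to a connected group,
where every nonzero character is onto.

\begin{problem}[Powers of a connected example]\label{prob:powers}
Can a connected example be chosen so that its powers have no nontrivial
separable quotients, and countable subgroups are $h$-embedded in all
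quotients of its finite powers?
\end{problem}

We answer the three problems in ZFC. The pairs in
Problem~\ref{prob:range} are exactly those with
\begin{equation}\label{eq:range}
 \omega_1\leq\kappa\leq\cc\leq\lambda\leq2^\kappa.
\end{equation}
For the largest pair we obtain a group $G$, algebraically isomorphic to
$\T$, such that every nontrivial quotient of every finite power of $G$ is
connected, Baire and reflexive, and has density $\cc$ and weight $2^\cc$.
In each of these quotients, all subgroups of cardinality less than $\cc$
are $h$-embedded and closed. Infinite powers of $G$ have no smaller
nontrivial quotients. Thus Problem~\ref{prob:powers} has a positive answer,
and $\mathfrak m=\cc$, $\mathfrak n=2^\cc$.

We do not retain the density of all uncountable subgroups, or equivalently
the countability of character kernels, since it forces $\kappa=\omega_1$.
Even the density of all subgroups of cardinality $\cc$ cannot be obtained
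in ZFC for the extremal group; see Proposition~\ref{prop:ad}. This group
does keep the underlying dichotomy: each of its subgroups is either dense,
or closed and $h$-embedded.

The constructions in \cite{LMT,Peng,XY} exclude small quotients by keeping
the kernels of characters small. We instead make the characters form a
free associative ring $R$ of endomorphisms of the abstract group $\T$.
Whenever $r\in R$ vanishes on a subgroup, so does the whole left ideal
$Rr$, and no estimate on $\ker r$ is needed. Two ideas are taken
from~\cite{XY}. One is the selection of independent points on Cantor sets,
which rests on a theorem of Mycielski~\cite{Myc}. The other is to prove
connectedness by following the overlaps of the projections of two disjoint
open sets. To satisfy $2^\cc$ requirements with $\cc$ points we use the
method of Engelking and Kar\l owicz~\cite{EK}. Reflexivity is deduced, as
in~\cite{XY}, from a theorem of Ferrer, Hern\'andez, Sep\'ulveda and
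Trigos-Arrieta~\cite{FHST}.

Section~\ref{sec:prelim} contains the duality and selection results that
we need. Section~\ref{sec:range} gives a connectedness criterion,
constructs the action of $R$, and answers Problem~\ref{prob:range} in
Theorem~\ref{thm:range} and Proposition~\ref{prop:converse}.
Section~\ref{sec:extremal} treats the extremal group. Problems
\ref{prob:powers} and~\ref{prob:peng} are answered there in
Theorem~\ref{thm:extremal} and Corollary~\ref{cor:peng}.

\section{Preliminaries}\label{sec:prelim}

We write $\T=\mathbb R/\Z$ additively. Characters are continuous
homomorphisms into $\T$, whereas a homomorphism is not assumed continuous.
Finite sets count as countable. We often use the fact that a homomorphism
into a divisible group extends from any subgroup of an abelian group to
the whole group.

The following facts about a precompact group $H$ are standard;
see~\cite{AT,CR}. Every character of a subgroup of $H$ extends to $H$.
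Every closed subgroup is the intersection of the kernels of the characters
vanishing on it; in particular, a subgroup is dense if and only if no
nonzero character vanishes on it. If $H$ is infinite, then $w(H)$ is the
number of its characters. Finally, let $\widehat H_p$ be the character
group with the topology of pointwise convergence. Then evaluation
identifies $H$ topologically with the pointwise dual of $\widehat H_p$.
A group is \emph{(Pontryagin) reflexive} when the corresponding statement
holds with compact-open topologies on both duals.

\begin{theorem}\label{thm:cited}
Let $H$ be a precompact group. Each of the following conditions implies
that all compact subsets of $H$ are finite:
\begin{enumerate}
\item every countable subgroup of $H$ is $h$-embedded
\textup{(\cite[Proposition~2.1]{ACDT}; see also \cite[Lemma~2.4]{XY});}
\item $\widehat H_p$ is a Baire space \textup{(\cite{FHST}).}
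\end{enumerate}
\end{theorem}

The next lemma collects two known consequences of these facts; compare
\cite[Section~2]{XY}.

\begin{lemma}\label{lem:duality}
Let $H$ be a precompact group.
\begin{enumerate}
\item If $D\leq H$ and $D+\Z x$ is $h$-embedded for every $x\in H$, then
$D$ is closed.
\item If $H$ is Baire and its countable subgroups are $h$-embedded, then
$H$ is reflexive and has no infinite compact subset.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\notin D$, some homomorphism $D+\Z x\to\T$ vanishes on $D$ but not at
$x$. Extending it to a character proves~(i). In~(ii), compact subsets of
$H$ are finite by Theorem~\ref{thm:cited}(i). Those of $\widehat H_p$ are
finite by Theorem~\ref{thm:cited}(ii), since the pointwise dual of
$\widehat H_p$ is $H$. Both compact-open topologies therefore coincide
with the pointwise ones.
\end{proof}

For $J\subseteq W$, let $p_J:\T^W\to\T^J$ be the projection. Since $\T^W$
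satisfies the countable chain condition, each of its open sets has a dense
open subset which depends on countably many coordinates: take the union of
a maximal disjoint family of basic open subsets. The characters of $\T^J$
are the maps
\[
 \chi_s(z)=\sum_{v\in J}s_vz_v,\qquad s\in\Z^{(J)},
\]
where $\Z^{(J)}$ is the free abelian group on $J$. For $s\neq0$ the fibers
of $\chi_s$ are closed and nowhere dense.

A \emph{graded set} is a set $J$ with a function $\deg:J\to\omega$. The
degree of $s\in\Z^{(J)}$ is the largest degree in its support, and
$\deg0=-\infty$. Let $n\in\omega\cup\{\infty\}$. An \emph{$n$-fiber} is a
set $\chi_s^{-1}(t)$ with $s\neq0$, $\deg s<n$ and $t\in\T$. We call
$X\subseteq\T^J$ \emph{$n$-thick} if it is not contained in the union of a
countable, possibly empty, family of $n$-fibers. Every nonmeagre set is
$\infty$-thick.

\begin{lemma}[Independent selection]\label{lem:select}
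Let $J$ be a countable graded set, let $X\subseteq\T^J$ be an $n$-thick
$G_\delta$-set, and let $E\subseteq\T$ with $|E|<\cc$. There is $z\in X$
such that $\chi_s(z)\notin E$ whenever $s\neq0$ and $\deg s<n$.
\end{lemma}

\begin{proof}
We follow the argument of \cite[Lemma~2.10]{XY}. Let $\Sigma$ be the
countable set of all $s\neq0$ of degree less than $n$. As
$X\neq\varnothing$, we may assume $\Sigma\neq\varnothing$. Let $X_0$ be
the union of the relatively open subsets of $X$ that are not $n$-thick. By
second countability, $X_0$ is not $n$-thick. Hence $Y=X\setminus X_0$ is a
nonempty Polish space all of whose nonempty open subsets are $n$-thick.
Every $n$-fiber therefore meets $Y$ in a nowhere dense subset of $Y$. It
follows that $Y$ has no isolated points, and that the closed relations
\[
 \{(z,z')\in Y^2:\chi_s(z)=\chi_s(z')\},\qquad s\in\Sigma,
\]
are nowhere dense in $Y^2$. By Mycielski's theorem
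(\cite{Myc}, \cite[Theorem~19.1]{Kechris}), given countably many meagre
binary relations on a nonempty perfect Polish space, there is a Cantor set
no two distinct points of which are related. So every $\chi_s$,
$s\in\Sigma$, is injective on some fixed Cantor set $C\subseteq Y$. At
most $|E|\cdot\aleph_0<\cc$ points of $C$ violate the conclusion.
\end{proof}

\section{Connected Baire reflexive examples of prescribed density and weight}
\label{sec:range}

We begin with a single condition that yields both connectedness and the
Baire property. Let $W$ be a graded set. We say that $G\leq\T^W$
\emph{meets thick sets} if
\[
 p_J(G)\cap X\neq\varnothing
\]
whenever $n\in\omega\cup\{\infty\}$, $J\subseteq W$ is a countable set of
elements of degree at most $n$, and $X\subseteq\T^J$ is an $n$-thick
$G_\delta$-set. Note that $J$ may contain elements of degree $n$, whereas
$n$-fibers involve only smaller degrees. The connectedness argument below
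is a graded version of \cite[Lemmas~3.2 and~3.3]{XY}.

\begin{lemma}\label{lem:criterion}
If $G\leq\T^W$ meets thick sets, then $G$ is dense and connected, and
every finite power of $G$ is Baire.
\end{lemma}

\begin{proof}
Taking $n=\infty$, we see that $p_J(G)$ meets every nonmeagre
$G_\delta$-subset of $\T^J$ for countable $J$. In particular, $G$ is dense.

Countably many dense open subsets of $G^k$ are traces of dense open
subsets of $(\T^W)^k$. After shrinking, the latter depend on countably
many coordinates. To prove that $G^k$ is Baire, it thus suffices to show
that $p_J(G)^k$ meets $Y\cap(B_1\times\dots\times B_k)$ whenever $J$ is
countable, $Y\subseteq(\T^J)^k$ is comeagre, and the sets
$B_l\subseteq\T^J$ are nonempty and open. The case $k=1$ follows from the
first paragraph. For $k>1$, the Kuratowski--Ulam theorem and the case
$k=1$ give a point of $p_J(G)\cap B_1$ over which the section of $Y$ is
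comeagre, and we conclude by induction.

Suppose that $G$ is disconnected. Since $G$ is dense, it is covered by two
disjoint nonempty open subsets of $\T^W$. Choose a countable $J$ such that
both have dense open subsets depending only on $J$. Their projections
$U,V\subseteq\T^J$ are then disjoint nonempty open sets covering $p_J(G)$.
For $n\in\omega$ put
\[
 J_n=\{v\in J:\deg v<n\},\qquad K_n=\T^{J_n}.
\]
Let $U_n,V_n$ be the projections of $U,V$ to $K_n$, and let
$O_n=U_n\cap V_n$. These sets are open, and $O_0=K_0$ is a single point.

We claim that
\begin{equation}\label{eq:overlap}
 \text{the projection of $O_{n+1}$ to $K_n$ is dense in $O_n$.}
\end{equation}
The compact set $C=K_{n+1}\setminus(U_{n+1}\cup V_{n+1})$ misses
$p_{J_{n+1}}(G)$, so it is covered by countably many $n$-fibers. These
depend only on $J_n$, and hence the projection $M$ of $C$ to $K_n$ is
meagre. Let $y\in O_n\setminus M$. The set of points of $K_{n+1}$ above
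$y$ is connected, lies in $U_{n+1}\cup V_{n+1}$, and meets each of these
two open sets. It therefore meets $O_{n+1}$. This
proves~\eqref{eq:overlap}.

The compact set $F=\T^J\setminus(U\cup V)$ misses $p_J(G)$, so it is
covered by $\infty$-fibers $L_1,L_2,\ldots$. Choose $n_1<n_2<\cdots$ such
that $L_j$ is the preimage of a character fiber $L_j'\subseteq K_{n_j}$.
By repeated use of~\eqref{eq:overlap}, above every nonempty open subset of
$O_n$ there is a nonempty open subset of $O_{n'}$, for each $n'>n$. Since
$L_j'$ is closed and nowhere dense, we can successively choose nonempty
open sets $\Omega_j\subseteq K_{n_j}$ such that
\[
 \overline{\Omega_j}\subseteq O_{n_j}\setminus L_j'
 \quad\text{and}\quad
 \Omega_{j+1}\text{ projects into }\Omega_j.
\]
By compactness, some $z\in\T^J$ projects into every $\overline{\Omega_j}$.
A basic neighborhood of $z$ depends only on some $J_{n_j}$, and so meets
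both $U$ and $V$. As $U$ and $V$ are disjoint and open, $z\in F$. But $z$
lies in no $L_j$, a contradiction.
\end{proof}

We now fix cardinals $\kappa,\lambda$ satisfying~\eqref{eq:range} and
introduce two alphabets. The first is a disjoint union
\[
 I=\bigcup_{\delta\geq1}I_\delta,\qquad
 I_1=\{e_\alpha:\alpha<\kappa\},\qquad
 |I_\delta|=\lambda\quad(\delta=2,3,\ldots),
\]
where the letters in $I_\delta$ have degree $\delta$. The second is the
countable set $A=\{1,2,\ldots\}\times\omega$, with
$\deg(\delta,j)=\delta$. Let $I^*$ and $A^*$ be the sets of finite words
in these alphabets, including the empty word $1$. The degree of a word is
the sum of the degrees of its letters. Concatenation makes
\[
 R=\Z^{(I^*)}=\Z\langle I\rangle,\qquad
 S=\Z^{(A^*)}=\Z\langle A\rangle
\]
into free associative rings. They have no zero divisors, and
$|R|=|I^*|=\lambda$. A degree-preserving map $\pi:I\to A$ induces a
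degree-preserving map $I^*\to A^*$ and a ring homomorphism $R\to S$ that
does not raise degrees. Both are again denoted by $\pi$.

\begin{lemma}[cf.~\cite{EK}]\label{lem:maps}
There are families $\Pi_0\subseteq\Pi$ of degree-preserving maps $I\to A$,
with $|\Pi_0|\leq\kappa$ and $|\Pi|\leq\cc$, such that every finite subset
of $I$ is mapped injectively by a member of $\Pi_0$, and every countable
subset by a member of $\Pi$.
\end{lemma}

\begin{proof}
Since $\lambda\leq2^\kappa$, we may regard $I$ as a subset of
$\{0,1\}^\kappa$. Given a countable $a\subseteq\kappa$ and a finite or
infinite sequence $y=(y_1,y_2,\ldots)$ of distinct elements of
$\{0,1\}^a$, put $\pi_{a,y}(i)=(\deg i,j)$ if $i|_a=y_j$, and
$\pi_{a,y}(i)=(\deg i,0)$ if there is no such $j$. Let $\Pi$ consist of
all these maps, and $\Pi_0$ of those with $a$ finite. Then
$|\Pi_0|\leq\kappa$ and $|\Pi|\leq\kappa^{\aleph_0}\cdot\cc=\cc$. The
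members of a finite, respectively countable, subset of $I$ have distinct
restrictions to some finite, respectively countable, set $a$. Let $y$ list
these restrictions.
\end{proof}

A row $\br=(r_1,\ldots,r_m)$ over a ring, with $m\geq1$, is
\emph{right independent} if $\sum_lr_la_l=0$ implies $a_1=\dots=a_m=0$ for
elements $a_l$ of that ring. When $\T$ is a left $R$-module, a row
$\br\in R^m$ defines the homomorphism $\T^m\to\T$ given by
$\br x=\sum_lr_lx_l$.

\begin{proposition}\label{prop:module}
The abstract group $\T$ has a left $R$-module structure with the following
properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The group $\{(vx)_{v\in I^*}:x\in\T\}\leq\T^{I^*}$ meets thick sets.
\item For every $Y\subseteq\T$ with $|Y|<\kappa$ there is $\alpha<\kappa$
with $e_\alpha Y\subseteq\{0\}$.
\item There is $Z\subseteq\T$ with $|Z|\leq\kappa$ on which no nonzero
element of $R$ vanishes identically.
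\item Let $\br\in R^m$ be right independent, and let $D\leq\T^m$ satisfy
$\br D=\{0\}$ and $2^{|D|}\leq\lambda$. Then every homomorphism $D\to\T$
has the form $x\mapsto\bs x$ for some $\bs\in R^m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $R$ is free, it suffices to assign an endomorphism of $\T$ to each
letter. We first place $\cc$ independent truncated copies of $S$ inside
$\T$. A letter will act on suitably chosen copies by left multiplication.
This gives (a) and~(c), and leaves enough freedom for (b) and~(d).

\medskip\noindent\textbf{Step 1. Independent blocks.}
A \emph{pattern} is a quadruple $(\pi,\Gamma,n,X)$, where $\pi\in\Pi$,
$\Gamma\subseteq\kappa$ is countable, $n\in\omega\cup\{\infty\}$, and
$X\subseteq\T^{A^*}$ is an $n$-thick $G_\delta$-set. There are $\cc$
patterns. List them as $(\pi_\xi,\Gamma_\xi,n_\xi,X_\xi)$, $\xi<\cc$, and
put $S_\xi=\{\rho\in S:\deg\rho<n_\xi\}$.

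We recursively choose $z^\xi\in X_\xi$ and define the homomorphism
$h_\xi:S\to\T$ by $h_\xi(\rho)=\chi_\rho(z^\xi)$. The group
$E_\xi=\sum_{\eta<\xi}h_\eta(S_\eta)$ has cardinality at most
$|\xi|+\aleph_0<\cc$. By Lemma~\ref{lem:select}, we can choose $z^\xi$ so
that $h_\xi(\rho)\notin E_\xi$ for all nonzero $\rho\in S_\xi$.
Considering the largest index in a relation, we see that
\begin{equation}\label{eq:independent}
 \bigoplus_{\xi<\cc}S_\xi\longrightarrow\T,\quad
 (\rho_\xi)\longmapsto\sum_\xi h_\xi(\rho_\xi),
 \qquad\text{is injective.}
\end{equation}
For $\delta\geq1$ put
\[
 B_{\xi,\delta}=\{h_\xi(\rho):\rho\in S,\ \delta+\deg\rho\leq n_\xi\}
 \subseteq h_\xi(S_\xi).
\]
By~\eqref{eq:independent}, for fixed $\delta$ these groups are free and
their sum is direct. For each $i\in I_\delta$ there is therefore a
well-defined homomorphism
\[
 \theta_i:\bigoplus_{\xi<\cc}B_{\xi,\delta}\longrightarrow\T,\qquad
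 \theta_i(h_\xi(\rho))=h_\xi(\pi_\xi(i)\rho)
 \quad(\delta+\deg\rho\leq n_\xi).
\]

By induction on $\delta$, we shall define the action of each
$i\in I_\delta$, together with a set $\Xi_i\subseteq\cc$, so that
\begin{equation}\label{eq:letter}
 i\text{ acts as }\theta_i\text{ on }B_{\xi,\delta}
 \text{ for every }\xi\in\Xi_i.
\end{equation}
Suppose that this has been done for all letters $i$ occurring in $r\in R$,
and that $\xi\in\Xi_i$ for each of them. Applying the letters of each word
from right to left, we obtain
\begin{equation}\label{eq:action}
 r\,h_\xi(\rho)=h_\xi(\pi_\xi(r)\rho)
 \qquad\text{whenever }\deg r+\deg\rho\leq n_\xi.
\end{equation}

\medskip\noindent\textbf{Step 2. Letters of degree one.}
Put $\Xi_{e_\alpha}=\{\xi:\alpha\in\Gamma_\xi\}$. The group
$M=\bigoplus_\xi(\Q\otimes B_{\xi,1})$ is divisible, so the natural
embedding $\bigoplus_\xi B_{\xi,1}\to M$ extends to a homomorphism
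$q:\T\to M$. Define $g_\alpha:M\to\T$ on the $\xi$th summand to be an
extension of $\theta_{e_\alpha}|_{B_{\xi,1}}$ if $\alpha\in\Gamma_\xi$,
and to be zero otherwise. Let $e_\alpha$ act as $g_\alpha\circ q$.
Then~\eqref{eq:letter} holds.

For each $x\in\T$ the element $q(x)$ has finite support, and every
$\Gamma_\xi$ is countable. Thus $e_\alpha x\neq0$ for only countably many
$\alpha$. If $|Y|<\kappa$, then $|Y|\cdot\aleph_0<\kappa$, and (b) follows.

\medskip\noindent\textbf{Step 3. Letters of higher degree.}
Let $\delta\geq2$, and suppose that all letters of smaller degree have
been treated. Then every element of $R$ of degree less than $\delta$
already acts on $\T$. A \emph{request} is a triple $(\br,D,u)$ in which
$\br\in R^m$, for some $m$, is a right independent row with entries of
degree less than $\delta$, the group $D\leq\T^m$ satisfies $\br D=\{0\}$
and $2^{|D|}\leq\lambda$, and $u\in\Hom(D,\T)$.

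For each infinite $\mu\leq\cc$ with $2^\mu\leq\lambda$, there are at most
$\cc^\mu=2^\mu\leq\lambda$ pairs $(D,u)$ with $|D|\leq\mu$. There are at
most $\cc$ such cardinals $\mu$, and $|R|=\lambda$. So there are at most
$\lambda$ requests, and there is at least one. List them in length
$\lambda$, allowing repetitions. Partition $I_\delta$ into finite ordered
tuples, one for each term of the list, so that a request with $\br\in R^m$
receives a tuple $(i_1,\ldots,i_m)$ of length $m$.

Fix a term $(\br,D,u)$ and its tuple. Let $T$ be the finite set of letters
occurring in $\br$; they have degree less than $\delta$. Put
\[
 \Xi=\{\xi<\cc:\pi_\xi\text{ is injective on }T
       \text{ and }\xi\in\Xi_j\text{ for all }j\in T\},
 \qquad B=\bigoplus_{\xi\in\Xi}B_{\xi,\delta}.
\]
For $l=1,\ldots,m$ set $\Xi_{i_l}=\Xi$ and $\pa(i_l)=T$.

We claim that $\br$ is injective on $B^m$. First, for $\xi\in\Xi$ the row
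$(\pi_\xi(r_1),\ldots,\pi_\xi(r_m))$ is right independent over $S$.
Indeed, there is an injection $\iota:A\to I$ with $\iota(\pi_\xi(j))=j$
for $j\in T$, and it induces a ring embedding $S\to R$ taking this row to
$\br$. Now let $b\in B^m$, and write
$b_l=\sum_{\xi\in\Xi}h_\xi(\rho_{l,\xi})$ as a finite sum with
$\delta+\deg\rho_{l,\xi}\leq n_\xi$. By~\eqref{eq:action},
\[
 \br b=\sum_{\xi\in\Xi}h_\xi\Bigl(\sum_{l=1}^m\pi_\xi(r_l)\rho_{l,\xi}\Bigr).
\]
Since $\deg r_l<\delta$, each inner sum belongs to $S_\xi$. If $\br b=0$,
all the inner sums vanish by~\eqref{eq:independent}. Right independence
then gives $\rho_{l,\xi}=0$ for all $l$ and $\xi$. This proves the claim.

As $\br D=\{0\}$, it follows that $D\cap B^m=\{0\}$. Hence there is a
homomorphism $\Phi:\T^m\to\T$ which agrees with $u$ on $D$ and with
$b\mapsto\sum_l\theta_{i_l}(b_l)$ on $B^m$. Let $i_l$ act as the
restriction of $\Phi$ to the $l$th factor. Then~\eqref{eq:letter} holds,
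and the row $(i_1,\ldots,i_m)$ induces $u$ on $D$.

This completes the definition of the module. Any triple $(\br,D,u)$ as
in~(d) is a request for all sufficiently large $\delta$, so (d) holds.

\medskip\noindent\textbf{Step 4. Meeting thick sets.}
Put $\pa(e_\alpha)=\varnothing$. Call $I'\subseteq I$ \emph{hereditary} if
$\pa(i)\subseteq I'$ for all $i\in I'$, and write
$\Gamma(I')=\{\alpha:e_\alpha\in I'\}$. Each $\pa(i)$ is a finite set of
letters of degree less than $\deg i$. So every finite set of letters lies
in a finite hereditary set, and every countable set in a countable one.
For hereditary $I'$, induction on the degree shows that
\begin{equation}\label{eq:good}
 \pi_\xi\text{ injective on }I'\text{ and }\Gamma(I')\subseteq\Gamma_\xi
 \quad\Longrightarrow\quad \xi\in\Xi_i\text{ for all }i\in I'.
\end{equation}

Let $J\subseteq I^*$ be a countable set of words of degree at most $n$,
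and let $X\subseteq\T^J$ be an $n$-thick $G_\delta$-set. Choose a
countable hereditary $I'$ containing all letters of these words, and
$\pi\in\Pi$ injective on $I'$. Then $\pi$ is injective on $J$. The
$G_\delta$-set
\[
 X'=\{z\in\T^{A^*}:(z_{\pi(v)})_{v\in J}\in X\}
\]
is $n$-thick. To see this, identify $J$ with $\pi(J)$, which preserves
degrees, and consider countably many $n$-fibers in $\T^{A^*}$. Some
$y\in X$ avoids those whose characters are supported in $J$. Each of the
others meets $\{y\}\times\T^{A^*\setminus J}$ in a relatively nowhere
dense set, so by the Baire theorem they do not cover this subset of $X'$.

Thus $(\pi,\Gamma(I'),n,X')$ is a pattern, say with index $\xi$. Put
$x=h_\xi(1)$. By \eqref{eq:good} and~\eqref{eq:action},
\[
 vx=h_\xi(\pi(v))=z^\xi_{\pi(v)}\qquad(v\in J).
\]
Since $z^\xi\in X'$, we have $(vx)_{v\in J}\in X$. This proves~(a).

\medskip\noindent\textbf{Step 5. A separating set of cardinality at most $\kappa$.}
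Let $Z$ consist of the points $h_\xi(1)$ for the patterns
$(\pi,\Gamma,\infty,\T^{A^*})$ with $\pi\in\Pi_0$ and $\Gamma$ finite.
Then $|Z|\leq\kappa$. Given $0\neq r\in R$, choose a finite hereditary
$I'$ containing its letters, and $\pi\in\Pi_0$ injective on $I'$. Then
$\pi(r)\neq0$. If $\xi$ is the index of
$(\pi,\Gamma(I'),\infty,\T^{A^*})$, then \eqref{eq:good},
\eqref{eq:action} and~\eqref{eq:independent} give
$r\,h_\xi(1)=h_\xi(\pi(r))\neq0$. This proves~(c).
\end{proof}

\begin{theorem}[Prescribed density and weight]\label{thm:range}
Let $\omega_1\leq\kappa\leq\cc\leq\lambda\leq2^\kappa$. There is a dense
subgroup $G\leq\T^\lambda$, algebraically isomorphic to $\T$, with the
following properties.
\begin{enumerate}
\item For every cardinal $\tau\geq1$, every nontrivial quotient $H$ of
$G^\tau$ satisfies $d(H)\geq\kappa$ and $w(H)\geq\lambda$. Both are
equalities if $\tau\leq\lambda$.
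\item Every nondense subgroup $D\leq G$ with $2^{|D|}\leq\lambda$ is
$h$-embedded and closed. This includes all countable subgroups.
\item $G$ is connected and Pontryagin reflexive, all its finite powers are
Baire, and all its compact subsets are finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the module of Proposition~\ref{prop:module}, and let $G$ be the image
of the homomorphism
\[
 \T\longrightarrow\T^{I^*}\cong\T^\lambda,\qquad x\longmapsto(vx)_{v\in I^*}.
\]
The empty word acts as the identity, so this map is injective. We use it
to identify the underlying group of $G$ with $\T$.

\medskip\noindent\textbf{Step 1. Characters.}
For $r\in R$, the character $\chi_r$ of $\T^{I^*}$ restricts to the map
$x\mapsto rx$ on $G$, and every character of $G$ arises in this way.
By~(c), the subgroup generated by $Z$ is dense in $\T^{I^*}$. Hence $G$ is
dense, $d(G)\leq\kappa$, $w(G)=\lambda$, and the character group of $G$ is
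identified with $R$. Each $r\in R$ is also continuous as a map $G\to G$,
since its composition with the coordinate $v$ is the character $vr$.

\medskip\noindent\textbf{Step 2. Quotients of powers.}
Let $H=G^\tau/N$ be nontrivial, and choose a nonzero character $\chi$ of
$H$. Its lift to $G^\tau$ has the form $x\mapsto\sum_jr_jx_j$, where
$(r_j)$ is a nonzero finitely supported family in $R$. For $a\in R$, the
homomorphism $a\chi:H\to\T$ lifts to the character
$x\mapsto\sum_j(ar_j)x_j$, so it is continuous. Since $R$ has no zero
divisors, distinct elements $a$ give distinct characters $a\chi$.
Therefore $w(H)\geq\lambda$.

If $Y\subseteq H$ and $|Y|<\kappa$, then by~(b) some $e_\alpha$ vanishes
on $\chi(Y)$. The nonzero character $e_\alpha\chi$ vanishes on $Y$, so $Y$
is not dense. Therefore $d(H)\geq\kappa$.

If $\tau\leq\lambda$, then $w(G^\tau)=\lambda$. Since $\tau\leq2^\kappa$,
the Hewitt--Marczewski--Pondiczery theorem also gives
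$d(G^\tau)\leq\kappa$. Open continuous surjections raise neither
invariant, and (i) follows.

\medskip\noindent\textbf{Step 3. Subgroups and regularity.}
Let $D$ be nondense with $2^{|D|}\leq\lambda$. Some $r\neq0$ vanishes on
$D$, and the one-term row $(r)$ is right independent. By~(d), $D$ is
$h$-embedded. For $x\in G$, use~(b) to choose $\alpha$ with
$e_\alpha rx=0$. Then $e_\alpha r\neq0$ vanishes on $D+\Z x$, so this
subgroup is $h$-embedded for the same reason. By
Lemma~\ref{lem:duality}(i), $D$ is closed. Countable subgroups are covered
because $d(G)\geq\omega_1$ and $\cc\leq\lambda$. This proves~(ii).
Finally, (iii) follows from~(a), Lemma~\ref{lem:criterion} and
Lemma~\ref{lem:duality}(ii).
\end{proof}

The restriction $2^{|D|}\leq\lambda$ in~(ii) is necessary for
$h$-embeddedness, since an infinite abelian group $D$ has $2^{|D|}$
homomorphisms into $\T$. The range of cardinals is also exact.

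\begin{proposition}\label{prop:converse}
Let $G$ be a nontrivial connected precompact group whose countable
subgroups are $h$-embedded. If every nontrivial quotient of $G$ has
density $\kappa$ and weight $\lambda$, then~\eqref{eq:range} holds.
\end{proposition}

\begin{proof}
The group $G$ is a quotient of itself, so $\kappa=d(G)$ and
$\lambda=w(G)\leq2^\kappa$. By~\eqref{eq:trivial}, $\kappa\leq\cc$. A
nonzero character maps the connected group $G$ onto $\T$, so $G$ is
uncountable. Its countable subgroups are closed by
Lemma~\ref{lem:duality}(i), whence $\kappa\geq\omega_1$. A countably
infinite subgroup has $\cc$ homomorphisms into $\T$, all of which extend
to characters. Thus $\lambda\geq\cc$.
\end{proof}

\section{The extremal example and quotients of its finite powers}
\label{sec:extremal}

In this section $\kappa=\cc$ and $\lambda=2^\cc$. The cardinality
condition in Proposition~\ref{prop:module}(d) then holds for every
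subgroup of $\T^m$. To apply that assertion to a closed subgroup of $G^k$,
we need a change of coordinates producing a right independent row. It
plays the role of the integral change of coordinates in
\cite[Theorem~5.3]{XY}, but is made over the free algebra
$\Lambda=\Q\langle I\rangle\supseteq R$.

Call a row \emph{$m$-reduced} if its first $m$ entries form a right
independent row and its other entries are zero. The following is a
standard form of the fact that a free algebra over a field is a semifir.

\begin{theorem}[Cohn {\cite[Chapter~2]{Cohn}}]\label{thm:cohn}
For every nonzero row $\br\in\Lambda^k$ there are $U\in\GL_k(\Lambda)$ and
$1\leq m\leq k$ such that $\br U$ is $m$-reduced.
\end{theorem}

\begin{lemma}\label{lem:reduce}
Let $L$ be a nonzero left $R$-submodule of the module $R^k$ of rows. There
are integers $1\leq m\leq k$ and $c\geq1$, and $k\times k$ matrices $P,P'$
over $R$ with $PP'=c\cdot1_k$, such that
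\begin{enumerate}
\item the last $k-m$ entries of $\bs P$ are zero for every $\bs\in L$;
\item $\br P$ is $m$-reduced for some $\br\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:cohn}, we can choose $\br\in L$ and
$U\in\GL_k(\Lambda)$ such that $\br U$ is $m$-reduced, with $m\geq1$ as
large as possible. Suppose that, for some $\bs\in L$, the last $k-m$
entries of $\bs U$ are not all zero. By the same theorem, an invertible
change of the last $k-m$ columns of $U$ turns them into an $l$-reduced row
with $l\geq1$. This change does not affect $\br U$. Write $\br U=(r_j')$
and $\bs U=(s_j')$.

The entries of $(e_0\br+e_1\bs)U$ vanish after position $m+l$. Suppose
that
\[
 \sum_{j\leq m+l}(e_0r_j'+e_1s_j')a_j=0,\qquad a_j\in\Lambda.
\]
Separating words by their first letter gives $\sum_jr_j'a_j=0$ and
$\sum_js_j'a_j=0$. The first equation forces $a_j=0$ for $j\leq m$, and
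the second then forces $a_j=0$ for the remaining $j$. Thus
$(e_0\br+e_1\bs)U$ is $(m+l)$-reduced. Since $e_0\br+e_1\bs\in L$, this
contradicts the choice of $m$.

So (i) and (ii) hold with $U$ in place of $P$. Choose an integer $b\geq1$
such that $P=bU$ and $P'=bU^{-1}$ have entries in $R$, and put $c=b^2$.
\end{proof}

\begin{theorem}[Extremal example]\label{thm:extremal}
In ZFC there is a dense subgroup $G\leq\T^{2^\cc}$, algebraically
isomorphic to $\T$, in which every subgroup is either dense, or closed and
$h$-embedded. Moreover, every nontrivial quotient $H$ of a finite power of
$G$, including $G$ itself, has the following properties:
\begin{enumerate}
\item $d(H)=\cc$ and $w(H)=2^\cc$;
\item every subgroup of $H$ of cardinality less than $\cc$ is $h$-embedded
and closed;
\item $H$ is connected, Baire and Pontryagin reflexive, and all its
compact subsets are finite.
\end{enumerate}
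Every nontrivial quotient of an arbitrary power of $G$ has density at
least $\cc$ and weight at least $2^\cc$.
\end{theorem}

\begin{proof}
Let $G$ be the group constructed in Theorem~\ref{thm:range} for
$\kappa=\cc$ and $\lambda=2^\cc$. That theorem gives the dichotomy for
subgroups, assertion~(i), and the statement about arbitrary powers. It
remains to prove (ii) and~(iii) for $H=G^k/N$, where $N$ is a proper
closed subgroup.

\medskip\noindent\textbf{Step 1. A change of coordinates.}
Regard elements of $G^k$ as columns, so that the characters of $G^k$ are
the rows in $R^k$. The set $L=\{\bs\in R^k:\bs N=\{0\}\}$ is a nonzero
left submodule, and $N=\bigcap_{\bs\in L}\ker\bs$. Take $m,c,P,P',\br$
from Lemma~\ref{lem:reduce}. Let $\br'\in R^m$ be the right independent
row formed by the first $m$ entries of $\br P$. Define
$\Psi:G^k\to G^m$ by letting $\Psi(x)$ consist of the first $m$ entries of
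$P'x$. This homomorphism is continuous, because $R$ acts on $G$ by
continuous endomorphisms. For $x\in N$ we have
\begin{equation}\label{eq:killed}
 \br'\Psi(x)=\br PP'x=c\,\br x=0.
\end{equation}

The group $F=\{x\in G^k:cx=0\}$ is finite, since $G$ is algebraically the
circle. We claim that
\begin{equation}\label{eq:kernel}
 \ker\Psi\subseteq N+F.
\end{equation}
Let $\Psi(x)=0$. By divisibility, $P'x=cy$ for some $y\in G^k$ whose first
$m$ entries are zero. Lemma~\ref{lem:reduce}(i) gives $\bs Py=0$ for all
$\bs\in L$, so $Py\in N$. Also $cPy=PP'x=cx$, so $x-Py\in F$. This
proves~\eqref{eq:kernel}.

\medskip\noindent\textbf{Step 2. Small subgroups of the quotient.}
Let $D\leq H$ with $|D|<\cc$, and let $u:D\to\T$ be a homomorphism. Extend
$u$ abstractly to $H$, and let $\widetilde u:G^k\to\T$ be the lift of this
extension. Choose $E\leq G^k$ with $|E|<\cc$ that maps onto $D$.

The image of $F$ in $H$ is finite, so each homomorphism from it to $\T$
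extends to a character of $H$. Hence some character $\chi$ of $G^k$ agrees
with $\widetilde u$ on $N+F$. By~\eqref{eq:kernel},
\[
 \widetilde u-\chi=u'\circ\Psi
\]
for a homomorphism $u':\Psi(G^k)\to\T$.

By Proposition~\ref{prop:module}(b), some $e_\alpha$ vanishes on
$\br'\Psi(E)$. The row $e_\alpha\br'$ is right independent, and
by~\eqref{eq:killed} it vanishes on $\Psi(N+E)$.
Proposition~\ref{prop:module}(d) now gives a character $\psi$ of $G^m$
that agrees with $u'$ on $\Psi(N+E)$. The character
$\chi+\psi\circ\Psi$ of $G^k$ agrees with $\widetilde u$ on $N+E$. In
particular it vanishes on $N$, and it induces a character of $H$ extending
$u$. Thus every subgroup of $H$ of cardinality less than $\cc$ is
$h$-embedded. Lemma~\ref{lem:duality}(i) completes the proof of~(ii).

\medskip\noindent\textbf{Step 3. Regularity of the quotient.}
By Theorem~\ref{thm:range}(iii), $G^k$ is connected and Baire. Both
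properties pass to open continuous images, and hence to $H$. The rest
of~(iii) follows from~(ii) and Lemma~\ref{lem:duality}(ii).
\end{proof}

\begin{corollary}\label{cor:peng}
In ZFC, $\mathfrak m=\cc$ and $\mathfrak n=2^\cc$. The values are the same
if Problem~\ref{prob:peng} is restricted to connected Baire reflexive
groups.
\end{corollary}

\begin{proof}
An infinite precompact group has countably many characters which separate
the points of a given countably infinite subset. The quotient by their
common kernel is infinite and has at most $\cc$ elements. This gives
Peng's upper bounds. The lower bounds follow from
Theorem~\ref{thm:extremal}(i).
\end{proof}

By analogy with \cite{LMT,XY}, one might ask that every subgroup of
cardinality $\cc$ be dense in the extremal group. An argument of
Baumgartner~\cite{Bau} on almost disjoint families shows that this cannot
be arranged in ZFC. We refer to~\cite{Jech} for the set-theoretic
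background.

\begin{proposition}\label{prop:ad}
If ZFC is consistent, then it is consistent that every precompact group of
cardinality $\cc$ and weight $2^\cc$ has a nondense subgroup of
cardinality $\cc$.
\end{proposition}

\begin{proof}
If $G$ is a counterexample, then distinct characters of $G$ agree at fewer
than $\cc$ points. Their graphs are $2^\cc$ subsets of $G\times\T$ of
cardinality $\cc$, with pairwise intersections of smaller cardinality. It
suffices to find a model with no such family.

Over a model of GCH, force with
$\operatorname{Add}(\omega_1,\omega_4)\times\operatorname{Add}(\omega,\omega_2)$.
This forcing preserves cardinals, satisfies the $\omega_2$-chain
condition, and gives $\cc=\omega_2$ and $2^\cc\geq\omega_4$. Suppose that
a condition forces $\dot X_\alpha$, $\alpha<\omega_4$, to be unbounded
subsets of $\omega_2$ with bounded pairwise intersections. By the chain
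condition, there is a function $g:[\omega_4]^2\to\omega_2$ in the ground
model such that the same condition forces
$\dot X_\alpha\cap\dot X_\beta\subseteq g(\{\alpha,\beta\})$. The
Erd\H os--Rado theorem gives
$\omega_4=(2^{\omega_2})^+\to(\omega_3)^2_{\omega_2}$ in the ground model.
So, in the extension, $\omega_3$ of the sets $X_\alpha$ are pairwise
disjoint above a single ordinal less than $\omega_2$. This is impossible.
\end{proof}

\begin{remark}
Theorem~\ref{thm:extremal} is sharp in two further respects.
Assertion~(ii) fails for $G^\omega$: if $0\neq g\in G$, the countable
subgroup $\bigoplus_\omega\Z g$ is not closed, as already observed in
\cite[Section~5]{XY}. Also, local connectedness cannot be added to~(iii).
Indeed, let $\chi$ be a nonzero character of a connected, locally
connected group. Each connected open neighborhood $O$ of zero generates
the group, so $\chi(O)$ contains an arc and $\chi(O-O)$ is a neighborhood
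of zero. Thus $\chi$ is open, and $\T$ is a quotient of the group.
\end{remark}

\end{document}
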